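\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inter}{int}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\noindent\textbf{\Large Fermi distance and topology of\\ positively curved spacetimes}

\vspace{6mm}
\noindent\parbox{11cm}{\small It is proved that a globally hyperbolic, null geodesically complete spacetime of dimension at least three, whose curvature tensor has a lower bound $k>0$ in the sense of Andersson and Howard, has compact Cauchy hypersurfaces and finite fundamental group. This settles, for globally hyperbolic spacetimes, Kobayashi's problem of extending the Calabi--Markus theorem to variable curvature, in the form given to it by Mukuno. Finiteness was previously known for metrics $-dt^2+g_t$ with compact slices. The proof is based on a distance function defined by spacelike geodesics. Every point of a compact causal diamond is shown to be joined to the edge of the diamond by an orthogonal spacelike geodesic of length at most $\pi/\sqrt{k}$, or at most $\pi/(2\sqrt{k})$ if the edge is untrapped. Both bounds are sharp.}
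\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

By the theorem of Bonnet and Myers, a complete Riemannian manifold whose sectional curvature has a positive lower bound is compact and has finite fundamental group. Calabi and Markus \cite{CM} found a Lorentzian phenomenon of the same kind. A complete Lorentzian manifold of constant positive curvature and dimension at least three has finite fundamental group and is not compact. It is covered by de Sitter space, in which space is compact although spacetime is not. Kobayashi \cite{Kob1,Kob2} conjectured that this theorem persists when the curvature is allowed to vary, subject to a positive lower bound.

A lower bound for the sectional curvature of all nondegenerate planes forces the curvature to be constant \cite{Kul}. Mukuno \cite{Muk}, who pointed out this obstacle, posed the problem again with the condition of Andersson and Howard \cite{AH},
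\begin{equation}\label{AH}
g(R(X,Y)Y,X)\ge k\left[g(X,X)g(Y,Y)-g(X,Y)^2\right]\quad\text{for all }X,Y.
\end{equation}
He proved that the fundamental group is finite when $k>0$ and the spacetime is null complete and of the form $(\mathbb R\times F,\,-dt^2+g_t)$ with $F$ compact. To our knowledge this is the best result to date. Its hypotheses supply the compactness of space, which in the Riemannian theorem is a conclusion, together with a slice whose normal geodesics never focus. Some causality assumption is unavoidable, since the complete metric $-dt^2+g_{S^n}$ on $S^1\times S^n$ satisfies \eqref{AH} with $k=1$.

The usual methods do not reach the general case. The timelike Myers theorem \cite{BEE} bounds durations and says nothing about the size of space. Other restrictions on spatial topology depend on focusing of all light rays \cite{Les}, on a regular conformal infinity \cite{AG}, or on a compact slice that expands in all directions \cite{GL}. Condition \eqref{AH} allows the Ricci curvature to vanish on every null vector. Its positivity is felt by spacelike geodesics, and these neither minimize nor maximize length.

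Our length bound has a precedent in Klein's study \cite{Klein} of Fermi coordinates in Robertson--Walker cosmologies, which continued \cite{KR}. For big bang scale factors with $a\ddot a/\dot a^2\le1$, he showed that the spacelike geodesics orthogonal to a comoving observer never refocus, that they fill the region inside the event horizon, and that their lengths are at most $\pi/(2H)$, where $H=\dot a/a$. For flat slices, his condition says exactly that \eqref{AH} holds at each point with $k=H^2$. We obtain an analogous bound without symmetry. The geodesics are sent inward from the edge of a causal diamond, and comparison of Jacobi fields replaces the explicit integrals.

We prove that in a compact diamond the shortest such geodesics reach every point. Their length $\rho$, which we call the Fermi distance, satisfies
\begin{equation}
\rho\le\frac{\pi}{\sqrt k},
\end{equation}
and the bounded function $\cos(\sqrt k\,\rho)$ is convex along light rays. This is impossible on a sequence of diamonds that exhausts a null complete spacetime. A diamond that fails to be compact, on the other hand, leads to an event horizon, which we treat separately. The outcome is Theorem \ref{main}: \emph{if a globally hyperbolic, null complete spacetime of dimension at least three satisfies \eqref{AH} with $k>0$, then its Cauchy hypersurfaces are compact and its fundamental group is finite.}

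Section 2 fixes notation, and Section 3 discusses the curvature condition. Section 4 deals with horizons. Section 5 contains the comparison lemmas, and Section 6 constructs the Fermi distance and proves the bounds for it. The main theorem is proved in Section 7, and Section 8 records what remains open.

\section{Notation}

Unless otherwise stated, $(M,g)$ is a smooth, connected, time oriented, globally hyperbolic Lorentzian manifold of dimension $n+1\ge3$ and signature $(-,+,\dots,+)$. We put $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and use the causality theory of \cite{ON}. Let $\Sigma$ be a smooth spacelike Cauchy hypersurface. By \cite{BS} we may write $M=\mathbb R\times\Sigma$, where the curves $\mathbb R\times\{x\}$ are timelike, the level sets $\Sigma_\tau$ of the first coordinate $\tau$ are spacelike Cauchy hypersurfaces, and $\Sigma_0=\Sigma$.

Let $\Omega\subset\Sigma$ be a compact domain with smooth, nonempty boundary $E$, and put $F=\Sigma\setminus\inter\Omega$. The \emph{diamond} over $\Omega$ is the open set
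\begin{equation}
D=M\setminus\left(J^+(F)\cup J^-(F)\right).
\end{equation}
It is the Cauchy development of $\inter\Omega$. We call $E$ its \emph{edge}, and say that the diamond is \emph{compact} if $\overline D$ is compact. Its boundary is made up of two Cauchy horizons, with the following standard properties.
\begin{enumerate}
\item[(D1)] No causal curve joins $E$ to $D$, and no timelike curve joins $E$ to $\overline D$.
\item[(D2)] Every point of $\partial D$ is joined to $E$ by a null or constant geodesic, and every such geodesic lies in $\partial D$.
\end{enumerate}

For $v\in TM$, write $\sigma_v(t)=\exp(tv)$ and
\begin{equation}
c(v)=C(g(v,v)),\qquad C(z)=\cos\sqrt z,
\end{equation}
where $C(z)=\cosh\sqrt{-z}$ for $z<0$. The function $C$ is smooth, and $C'<0$ on $(-\infty,\pi^2)$.

\section{Positive Curvature}

\begin{definition}
We write $R\ge k$ if \eqref{AH} holds at every point.
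\end{definition}

Equivalently, spacelike planes have sectional curvature at least $k$ and timelike planes have sectional curvature at most $k$. If $L$ is null, summing \eqref{AH} over an orthonormal basis of $L^\perp/L$ gives the null energy condition, $\Ric(L,L)\ge0$.

\begin{example}\label{RW}
For a Robertson--Walker metric with scale factor $a(t)$ and spatial curvature $\kappa$, the condition $R\ge k$ reads
\begin{equation}
\frac{\ddot a}{a}\le k\le\frac{\dot a^2+\kappa}{a^2}.
\end{equation}
The spatially flat models with matter, radiation and cosmological constant $\Lambda>0$ satisfy it with $k=\Lambda/3$. For a complete Riemannian manifold $(N,h)$, the static spacetime $(\mathbb R\times N,-dt^2+h)$ satisfies $R\ge k>0$ exactly when $h$ has sectional curvature at least $k$.
\end{example}

Rescaling the metric, \emph{we assume $R\ge1$ in all lemmas and proofs below}.

\section{Event Horizons}

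In this section we show that a noncompact diamond cannot occur in a simply connected, spatially open, null complete universe. A \emph{null line} is an achronal inextendible null geodesic. The following is Galloway's null splitting theorem \cite[Theorem IV.1 and its proof]{Gal}.

\begin{theorem}[\cite{Gal}]\label{split}
Suppose that a null complete spacetime satisfies the null energy condition and contains a null line $\eta$. Then the component of $\partial I^-(\eta)$ containing $\eta$ is a smooth, totally geodesic null hypersurface.
\end{theorem}

The device used next, of deforming a marginally trapped surface until Penrose's argument applies, is well known; see for example \cite{EGP}.

\begin{theorem}\label{horizon}
Let $M$ be simply connected and null complete, with $R\ge k>0$. If $\Sigma$ is not compact, then every diamond is compact.
\end{theorem}

\begin{proof}
Suppose that $\overline D$ is not compact. Since $D\subset J^+(\Omega)\cup J^-(\Omega)$, the function $\tau$ is unbounded on $D$. Reversing time if necessary, choose $q_j\in D$ with $\tau(q_j)\to\infty$.

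The set $J^-(q_j)\cap\Sigma_{-j}$ is compact and nonempty, so it has a boundary point in the connected noncompact slice $\Sigma_{-j}$. This point is joined to $q_j$ by an achronal null geodesic, which crosses $\Sigma$ in $\Omega$. Normalize the tangents at the crossing points by $d\tau=1$. A subsequence of these geodesics converges to a null line $\eta$.

Each point of $I^-(\eta)$ lies in $I^-(q_j)$ for infinitely many $j$. Hence $I^-(\eta)$ does not meet the Cauchy development of $\Sigma\setminus\Omega$, which is open. The hypersurface $\mathcal H$ of Theorem \ref{split} therefore meets $\Sigma$ in a compact hypersurface contained in $\Omega$. Let $Z$ be one of its components.

Since $\Sigma$ is simply connected, $Z$ separates it into two parts. At least one has noncompact closure. Call it the outside, and let $\nu$ be the unit normal of $Z$ in $\Sigma$ pointing into it. Choose the unit normal $T$ of $\Sigma$ so that $L=T+\nu$ is tangent to $\mathcal H$. Reversing time again if necessary, we take $T$ to be future directed. The null second fundamental form of $Z$ along $L$ vanishes.

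Move $Z$ in $\Sigma$ with velocity $f\nu$. By \cite{AMS,GS}, the expansion $\theta$ along $T+\nu$ changes at the rate
\begin{equation}\label{stab}
\mathcal Lf=-\Delta f+2g(Y,\nabla f)+\left(\tfrac12\Scal_Z-G(T,L)+\dv Y-|Y|^2\right)f,
\end{equation}
where $G$ is the Einstein tensor and $Y$ is a vector field on $Z$. For an orthonormal frame $e_1,\dots,e_{n-1}$ of $Z$, define a symmetric form on the normal plane by
\[
b(U,V)=\sum_i g(R(e_i,U)V,e_i).
\]
The vector valued second fundamental form of $Z$ is a multiple of the null vector $L$, so it contributes nothing to the Gauss equation. Thus
\[
G(T,L)=\tfrac12\Scal_Z+b(L,\nu).
\]
By \eqref{AH}, the form $b-(n-1)g$ is positive semidefinite. By the Raychaudhuri equation on $\mathcal H$, $b(L,L)=\Ric(L,L)=0$. So $L$ lies in the kernel of $b-(n-1)g$, and $b(L,\nu)=n-1$.

The operator $\mathcal L$ has a real eigenvalue $\mu$ with an eigenfunction $f>0$ \cite{AMS}. Dividing $\mathcal Lf=\mu f$ by $f$ gives
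\[
\mu=\dv(Y-\nabla\log f)-|Y-\nabla\log f|^2-(n-1).
\]
Integration over $Z$ shows that $\mu<0$. A small displacement along $f\nu$ therefore produces a hypersurface $Z'$ of $\Sigma$ with $\theta<0$ everywhere.

We finish as in \cite{Pen}. Let $P\subset\Sigma$ be the closure of the inside of $Z'$. By null completeness, each outgoing future null normal of $Z'$ has a focal point within a fixed affine distance. Hence $\partial I^+(P)$ is the union of $P$ and a compact set, and its projection to $\Sigma$ is closed. The projection is also open, because $\partial I^+(P)$ is an achronal topological hypersurface. It is therefore all of $\Sigma$, and the outside of $Z'$ has compact closure. This is a contradiction.
\end{proof}

\section{Regular Geodesics}

No completeness is assumed in this section or the next.

\begin{lemma}\label{proper}
Let $Q\subset M$ be compact. The set of $v\in TM$ with $|g(v,v)|\le\pi^2$, such that $\sigma_v$ is defined on $[0,1]$ and maps it into $Q$, is compact.
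\end{lemma}

\begin{proof}
Fix a Riemannian metric $h$. By continuous dependence on initial data, it suffices to bound $|\sigma_v'(t)|_h$ uniformly. Suppose that $\lambda_j=|\sigma_{v_j}'(t_j)|_h\to\infty$. Reversing the geodesics if necessary, assume $t_j\le\frac12$. A subsequence of $w_j=\sigma_{v_j}'(t_j)/\lambda_j$ converges to a null vector $w$, and $\sigma_{w_j}$ stays in $Q$ on $[0,\lambda_j/2]$. Then $\sigma_w(t)$ stays in $Q$ for all $t\ge0$ in its domain. This contradicts strong causality.
\end{proof}

\begin{definition}\label{regular}
A vector $v\in T_eM$ is \emph{regular} if $|g(v,v)|<\pi^2$, and $\exp_e$ is defined and nonsingular at $tv$ for $0\le t\le1$. In that case we put $\phi_v=c\circ\exp_e^{-1}$ near $\exp v$, using the local inverse that takes $\exp v$ to $v$.
\end{definition}

The regular vectors form an open set. Identify the tangent spaces along $\sigma_v$ by parallel transport. For $g$-self-adjoint operators, write $B_1\le B_2$ if $g(B_1X,X)\le g(B_2X,X)$ for all $X$. Then $R\ge1$ gives $R^0\le R^1(t)$, where
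\[
R^0X=g(v,v)X-g(X,v)v,\qquad R^1(t)X=R(X,\sigma_v')\sigma_v'.
\]
Let $A''+R^1A=0$ with $A(0)=0$ and $A'(0)=I$. Where $A(t)$ is invertible, define self-adjoint operators
\[
S(t)=A'(t)A(t)^{-1},\qquad N(t)X=-J'(0),
\]
where $J$ is the Jacobi field with $J(0)=X$ and $J(t)=0$. Replacing $R^1$ by the constant operator $R^0$ turns both $S$ and $N$ into the same operator $S^0(t)$. It is defined on $(0,1]$ when $g(v,v)<\pi^2$. If $g(v,v)=\ell^2>0$, then $S^0(t)$ equals $1/t$ on $v$ and $\ell\cot(\ell t)$ on $v^\perp$.

The Riccati comparison in the next lemma is due to Andersson and Howard \cite{AH}, and the Hessian inequality appears in \cite{AB}. We include the proof because we need the estimate at both ends of the geodesic.

\begin{lemma}\label{compare}
If $v$ is regular, then $S(t)\le S^0(t)$ and $N(t)\le S^0(t)$ for $0<t\le1$. Moreover, $\phi=\phi_v$ satisfies
\begin{equation}\label{model}
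\Hess\phi+\phi\,g\ge0,\qquad g(\nabla\phi,\nabla\phi)+\phi^2=1
\end{equation}
at $\exp v$.
\end{lemma}

\begin{proof}
Put $R^\lambda=(1-\lambda)R^0+\lambda R^1$ for $0\le\lambda\le1$, with corresponding operators $A^\lambda$, $S^\lambda$, $N^\lambda$. Then $(S^\lambda)'+(S^\lambda)^2+R^\lambda=0$, and $S^\lambda=t^{-1}I+O(t)$ as $t\to0$.

Let $\lambda<\mu$, and consider an interval $(0,t_1]$ on which $S^\lambda$ and $S^\mu$ are both defined. With $U=S^\lambda-S^\mu$ and $B=(S^\lambda+S^\mu)/2$, we have
\[
U'=-BU-UB+R^\mu-R^\lambda.
\]
So $g(UX,X)$ is nondecreasing along each solution of $X'=BX$. It tends to $0$ as $t\to0$, and hence $U\ge0$. In particular $S\le S^\lambda\le S^0$ as long as $S^\lambda$ is defined. These bounds prevent $S^\lambda$ from blowing up, so $A^\lambda$ is invertible on $(0,1]$ for every $\lambda$.

Fix $t$ and $X$. Let $J_\lambda$ solve $J''+R^\lambda J=0$ with $J(0)=X$ and $J(t)=0$. It depends smoothly on $\lambda$, and
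\[
g(N^\lambda(t)X,X)=\int_0^t\left[g(J_\lambda',J_\lambda')-g(R^\lambda J_\lambda,J_\lambda)\right].
\]
Since $J_\lambda$ is a critical point of this integral for fixed end values, the derivative in $\lambda$ is $-\int_0^tg((R^1-R^0)J_\lambda,J_\lambda)\le0$. Thus $N(t)\le S^0(t)$.

At $\exp v$, the function $\frac12g(\exp_e^{-1}\cdot\,,\exp_e^{-1}\cdot)$ has gradient $v$ and Hessian $g(S(1)\cdot,\cdot)$. With $z=g(v,v)$, this gives $\nabla\phi=2C'(z)v$ and
\[
\Hess\phi(X,X)=2C'(z)g(S(1)X,X)+4C''(z)g(v,X)^2.
\]
The identity $4zC'^2+C^2=1$ gives the second relation in \eqref{model}. If $S$ is replaced by $S^0$, the last display equals $-C(z)g(X,X)$. This is a direct calculation for $z\ne0$ and follows by continuity for $z=0$. Since $C'(z)<0$, the first relation follows.
\end{proof}

Let $E$ be the edge of a diamond, with vector valued second fundamental form $\II$. Call a regular vector $v$ based on $E$ \emph{locally minimal} if $g(v',v')\ge g(v,v)$ for all $v'$ near $v$ that are based on $E$ and satisfy $\exp v'=\exp v$. If $t>0$ and $tv$ is locally minimal, the first and second variation formulas for the energy give
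\begin{equation}\label{second}
v\perp E,\qquad g(N(t)X,X)\ge g(v,\II(X,X))\quad\text{for }X\in T_eE.
\end{equation}

The next lemma is analogous to the nonvanishing of the Jacobian in \cite{Klein}. Minimality controls the directions tangent to $E$, and the curvature bound controls the remaining timelike direction.

\begin{lemma}\label{noconj}
Let $v\ne0$ be based at $e\in E$, with $0\le g(v,v)<\pi^2$, and let $\sigma_v$ be defined on $[0,1]$. If $tv$ is regular and locally minimal for all $0<t<1$, then $v$ is regular.
\end{lemma}

\begin{proof}
Otherwise there is a Jacobi field $J$ with $J(0)=J(1)=0$ and $\xi=J'(0)\ne0$. It is orthogonal to $\sigma_v'$, so $\xi\perp v$. For $t<1$ put
\[
q_t(X,Y)=g\left((S^0(t)-N(t))X,Y\right).
\]
This form is positive semidefinite by Lemma \ref{compare}. By \eqref{second}, $q_t(X,X)$ stays bounded as $t\to1$ for each $X\in T_eE$.

Let $K_t$ be the Jacobi field with $K_t(t)=0$ and $K_t'(t)=J'(1)$, and put $Y_t=K_t(0)$. As $t\to1$, we have $Y_t\to0$ and $N(t)Y_t=-K_t'(0)\to-\xi$. Therefore
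\[
q_t(Y_t,Y_t)\to0,\qquad q_t(Y_t,X)\to g(\xi,X).
\]
The Cauchy--Schwarz inequality for $q_t$ now shows that $\xi\perp T_eE$. So $\xi$ and $v$ are orthogonal vectors in the Lorentzian plane normal to $E$.

If $v$ is null, then $\xi$ is a multiple of $v$. Then $J$ is a nonzero multiple of $t\sigma_v'(t)$, which does not vanish at $t=1$.

If $v$ is spacelike of length $\ell$, then $\xi$ is timelike. On $(0,1)$, the function $m=g(J,J)$ satisfies
\[
m'=2g(SJ,J)\le2\ell\cot(\ell t)\,m.
\]
So $m/\sin^2(\ell t)$ is nonincreasing, and its limit at $0$ is $g(\xi,\xi)/\ell^2<0$. Since $\ell<\pi$, it follows that $m(1)<0$. This again contradicts $J(1)=0$.
\end{proof}

We use support functions in the manner of Calabi \cite{Cal}.

\begin{definition}
A function $u$ is \emph{supported} at $x$ by a smooth function $\phi$ if $\phi\le u$ near $x$, $\phi(x)=u(x)$, and \eqref{model} holds at $x$.
\end{definition}

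\begin{lemma}\label{sturm}
Let $\gamma:[0,a]\to M$, with $a<\pi$, be a geodesic with $g(\gamma',\gamma')=\epsilon\in\{-1,0,1\}$. Let $u$ be upper semicontinuous and supported at $\gamma(s)$ for $0<s<a$. Put $f=u\circ\gamma$, and let $y''+\epsilon y=0$.
\begin{enumerate}
\item[(a)] If $f\le y$ at $0$ and at $a$, then $f\le y$ on $[0,a]$.
\item[(b)] If $u$ is supported at $\gamma(0)$ by $\phi$, and $y(0)=f(0)$, $y'(0)=d\phi(\gamma'(0))$, then $f\ge y$ on $[0,a]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi(s)=\cos\omega(s-a/2)$ with $1<\omega<\pi/a$, so that $\psi>0$ and $\psi''+\epsilon\psi<0$. If (a) fails, $(f-y)/\psi$ has a positive maximum $m$ at an interior point $s_0$. Let $\phi$ support $u$ at $\gamma(s_0)$. Then $w=\phi\circ\gamma-y-m\psi$ has a local maximum, equal to $0$, at $s_0$. But $w''=w''+\epsilon w>0$ there, a contradiction.

For (b), suppose $f(s_1)<y(s_1)$. The solution $\tilde y$ that agrees with $f$ at $0$ and $s_1$ has $\tilde y'(0)<y'(0)$. By (a), $\phi\circ\gamma\le f\le\tilde y$ for small $s\geq0$, which is impossible.
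\end{proof}

\section{Fermi Distance in a Compact Diamond}

Throughout this section $D$ is a compact diamond with edge $E$. For a compact neighborhood $Q$ of $\overline D$, let $\mathcal B_Q$ be the set of vectors in Lemma \ref{proper} that are based on $E$. Define
\begin{equation}
u_Q(x)=\max\left(\{c(v):v\in\mathcal B_Q,\ \exp v=x\}\cup\{-1\}\right).
\end{equation}
By Lemma \ref{proper}, the maximum exists and $u_Q$ is upper semicontinuous. A \emph{maximizer} at $x$ is a vector $v\in\mathcal B_Q$ with $\exp v=x$ and $c(v)=u_Q(x)>-1$. By (D1) and (D2), $u_Q=1$ on $\partial D$ and $u_Q<1$ on $D$, and maximizers at points of $D$ are spacelike.

Call a vector based on $E$ \emph{good} if it is regular and its geodesic segment lies in $\inter Q$. This is an open condition, and good vectors belong to $\mathcal B_Q$. Hence a good maximizer $v$ at $x$ is locally minimal, and $\phi_v$ supports $u_Q$ at $x$. In particular $u_Q$ is continuous at $x$.

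We shall use the following consequence of Lemma \ref{sturm}(a).
\begin{enumerate}
\item[($*$)] Let $u$ be upper semicontinuous and equal to $1$ on $\partial D$. Let $\gamma:[0,\ell]\to M$ be a unit speed spacelike geodesic from $E$ to a point of $D$, with $\ell<\pi$. Suppose that $u(\gamma(s))\ge\cos s$, with equality at $s=\ell$, and that $u$ is supported at $\gamma(s)$ for $0<s<\ell$. Then $u(\gamma(s))=\cos s$ for all $s$, and $\gamma((0,\ell])\subset D$.
\end{enumerate}
The last assertion holds because $\cos s<1$ for $s>0$, so that $\gamma$ cannot meet $\partial D$ again.

\begin{lemma}\label{boundary}
There is an open neighborhood $W$ of $\partial D$ at each point of which $u_Q>-1$ and $u_Q$ is supported. At points of $W\cap D$, every maximizer is regular and its geodesic segment lies in $\overline D$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the set of null or zero vectors $v$ based on $E$ with $\exp v\in\partial D$. By (D2), their segments lie in $\partial D$. We claim that they are regular. If not, let $t_*\le1$ be the first parameter at which $\exp_e$ is singular along some $v\in\mathcal N$. For $0<t<t_*$ the vector $tv$ is regular, and it is locally minimal by (D1). Lemma \ref{noconj} shows that $t_*v$ is regular, a contradiction. So all vectors in $\mathcal N$ are good.

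Let $x_j\to x\in\partial D$, and choose $v\in\mathcal N$ with $\exp v=x$. Since $u_Q\ge\phi_v$ near $x$, we have $\liminf u_Q(x_j)\ge1$. Thus maximizers at $x_j$ exist for large $j$. Each of their limit points $w$ has $c(w)\ge1$ and $\exp w=x$, and so belongs to $\mathcal N$ by (D1). Consequently, given any open set of vectors containing $\mathcal N$, all maximizers at points sufficiently near $\partial D$ lie in that set.

Apply this twice. First we obtain an open $W_1\supset\partial D$ at whose points maximizers exist and are all good. Then we obtain an open $W$, with $\partial D\subset W\subset W_1$, such that the segments of all maximizers at points of $W$ lie in $W_1$. Initial segments of vectors in $\mathcal B_Q$ again belong to $\mathcal B_Q$. So ($*$) applies, with $u=u_Q$, to every maximizer at a point of $W\cap D$.
\end{proof}

Choose a compact neighborhood $Q'$ of $\overline D$ contained in $Q\cap(D\cup W)$. By Lemma \ref{boundary}, $u_{Q'}=u_Q$ on $W\cap\overline D$. We may therefore define an upper semicontinuous function on the open set $D\cup W$ by
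\begin{equation}
u=u_{Q'}\ \text{ on }D,\qquad u=u_Q\ \text{ on }W.
\end{equation}
It satisfies $u\ge u_{Q'}$ on $Q'$. From now on, ``maximizer'' and ``good'' refer to $Q'$.

\begin{lemma}\label{interior}
Every maximizer at a point of $D$ is good, and its geodesic lies in $D$ except for the initial point. The function $u$ is continuous on $\overline D$, and is supported at every point of $D$ where $u>-1$.
\end{lemma}

\begin{proof}
Maximizers at points of $W\cap D$ are also maximizers for $Q$, so they are good by Lemma \ref{boundary}. Suppose that some maximizer at a point of $D$ is not good. Let $\ell<\pi$ be the infimum of the lengths of such maximizers. Then $u$ is supported and continuous on $W$, and at every point of $D$ where $u>\cos\ell$.

Choose maximizers $v_j$ at points $x_j\in D$ that are not good and have lengths tending to $\ell$. By Lemma \ref{proper} we may assume $v_j\to v\in\mathcal B_{Q'}$. Since $x_j\notin W$, the point $x=\exp v$ lies in $D$. Thus $\ell>0$ and $u(x)\ge\cos\ell$. If this inequality were strict, $u$ would be continuous at $x$, although $u(x_j)\to\cos\ell$. Hence $v$ is a maximizer.

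Let $\gamma$ be $\sigma_v$ parametrized by arc length. For $0<s<\ell$, we have
\[
\gamma(s)\in Q'\subset D\cup W,\qquad u(\gamma(s))\ge\cos s>\cos\ell,
\]
so $u$ is supported at $\gamma(s)$. By ($*$), $\gamma((0,\ell])\subset D$, and $tv$ is a maximizer for $0<t<1$. These maximizers are shorter than $\ell$. They are therefore good, hence regular and locally minimal. By Lemma \ref{noconj}, $v$ is regular, and so it is good. Then $v_j$ is good for large $j$, a contradiction.

It follows that $u$ is supported and continuous wherever $u>-1$, and that ($*$) applies to every maximizer at a point of $D$. Where $u=-1$, continuity follows from upper semicontinuity.
\end{proof}

\begin{lemma}\label{hinge}
Let $\gamma(s)=\exp_x(sX)$ lie in $D$ for $0\le s\le a$, where $a<\pi$ and $g(X,X)\in\{-1,0,1\}$.
\begin{enumerate}
\item[(a)] Suppose that $u$ is supported at $x$ by $\phi$, and that the function $y$ of Lemma \ref{sturm}(b) satisfies $y>-1$ on $[0,a]$. Then $u\circ\gamma\ge y$.
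\item[(b)] The set $\{u>-1\}$ is dense in $D$.
\item[(c)] If $u(x)=-1$, there is a unit spacelike vector $\zeta\in T_xM$, depending only on $x$, such that $u(\gamma(s))\ge-\cos s$ whenever $g(X,X)=1$ and $|g(X,\zeta)|<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{sturm}(b) applies up to the first parameter at which $u\circ\gamma=-1$. Since $y>-1$, there is no such parameter. This proves (a).

We next prove (c) when $x$ is a limit of points $x_j$ with $u(x_j)>-1$. Choose maximizers $v_j$ at $x_j$. Their lengths $\ell_j$ tend to $\pi$. By Lemma \ref{proper}, we may assume that their final unit tangents $\zeta_j$ converge to a unit spacelike vector $\zeta$. At $x_j$ we have $\nabla\phi_{v_j}=-(\sin\ell_j)\zeta_j$. For unit vectors $X_j\to X$ at $x_j$, the comparison functions are
\[
y_j(s)=\cos\ell_j\cos s-g(X_j,\zeta_j)\sin\ell_j\sin s.
\]
If $|g(X,\zeta)|<1$, their amplitudes are less than $1$ for large $j$. Apply (a) and let $j\to\infty$.

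Suppose that $\{u=-1\}$, a compact subset of $D$, has nonempty interior. Take an interior point near the boundary of that interior, and enlarge a coordinate ball about it as far as possible. We obtain an open ball $B\subset\{u=-1\}$ with a boundary point $x$ of the kind just treated. Since $n\ge2$, the space $\zeta^\perp$ contains spacelike vectors. So the directions $X$ allowed in (c) form a nonempty open set, symmetric under $X\mapsto-X$. One of them points strictly into $B$, which contradicts (c). This proves (b), and with it the general case of (c).
\end{proof}

For general $k>0$, we form $u$ for the metric $kg$ and define the \emph{Fermi distance} from the edge by $\rho=k^{-1/2}\arccos u$. Let $\nu$ be the outward unit normal of $E$ in $\Sigma$, and $T$ the future unit normal of $\Sigma$. Call $E$ \emph{untrapped} if both outward null expansions, $\theta_\pm=-g(\tr\II,\nu\pm T)$, are nonnegative.

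\begin{theorem}\label{radius}
Suppose that $R\ge k>0$ and that the diamond $D$ over $\Omega$ is compact.
\begin{enumerate}
\item[(a)] Every $x\in D$ is joined to $E$ by a spacelike geodesic in $\overline D$, orthogonal to $E$, of length $\rho(x)\le\pi/\sqrt k$.
\item[(b)] In the induced metric of $\Omega$, every point of $\Omega$ lies within distance $\pi/\sqrt k$ of $E$.
\item[(c)] If $E$ is untrapped, both bounds hold with $\pi/(2\sqrt k)$ in place of $\pi/\sqrt k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Where $u>-1$, part (a) follows from Lemma \ref{interior} and \eqref{second}. At the remaining points, take a limit of maximizers, using Lemmas \ref{proper} and \ref{hinge}(b).

For (b), let $d$ be the distance to $E$ in $\Omega$, and let $0<\lambda<1$. It suffices to show that $\rho\ge\lambda d$. Otherwise $\rho-\lambda d$ has a negative minimum at some $x\in\inter\Omega$.

If $u(x)>-1$ and $\phi$ supports $u$ at $x$, then $\arccos\phi$ touches $\rho$ from above. Its gradient is a unit spacelike vector, whose projection to $\Sigma$ has length at least $1$. If $u(x)=-1$, choose a unit vector $X\in T_x\Sigma$ orthogonal to $\zeta$. A curve in $\Sigma$ with initial velocity $X$ has the form $s\mapsto\exp_x(s'X')$, where $X'$ is a unit vector, $X'\to X$ and $s'/s\to1$ as $s\to0^+$. Along it $\rho\le\pi-s'$, by Lemma \ref{hinge}(c). In both cases $\rho$ decreases at rate at least $1$ along some unit speed curve in $\Sigma$ leaving $x$. Since $d$ is $1$-Lipschitz, $x$ is not a minimum.

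For (c), a maximizer $v$ of length $\ell$ is spacelike, is normal to $E$, and points into $D$. So $v=-\alpha(\nu+T)-\beta(\nu-T)$ with $\alpha,\beta>0$. Taking the trace over $T_eE$ in \eqref{second} and using Lemma \ref{compare}, we find
\[
(n-1)\,\ell\cot\ell\ge g(v,\tr\II)=\alpha\theta_++\beta\theta_-\ge0.
\]
Thus $\rho\le\pi/2$ on a dense set, and hence everywhere. The proof of (b) gave $d\le\rho$.
\end{proof}

\begin{remark}
The constants are sharp. In the Einstein static universe $\mathbb R\times S^n$, take $\Omega$ to be the complement of a small ball for (a) and (b), and a hemisphere for (c). Part (c) is the counterpart, without symmetry, of the bound $\pi/(2H)$ in \cite{Klein}.
\end{remark}

\section{Compactness and the Fundamental Group}

\begin{theorem}\label{main}
Let $(M,g)$ be a globally hyperbolic, null geodesically complete spacetime of dimension at least three, with $R\ge k>0$. Then the Cauchy hypersurfaces of $M$ are compact and $\pi_1(M)$ is finite.
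\end{theorem}

\begin{proof}
The universal cover satisfies the same hypotheses, with the universal cover of $\Sigma$ as a Cauchy hypersurface, and $\pi_1(M)=\pi_1(\Sigma)$. Both conclusions therefore follow if we show that $\Sigma$ is compact when $M$ is simply connected.

Suppose that it is not. Exhaust $\Sigma$ by compact domains $\Omega_j$ with smooth boundaries. By Theorem \ref{horizon}, their diamonds $D_j$ are compact. Any compact set $K\subset M$ lies in $D_j$ for large $j$, because $(J^+(K)\cup J^-(K))\cap\Sigma$ is compact. Let $u_j:D_j\to[-1,1]$ be the functions of Section 6. We claim that
\begin{equation}\label{claim}
u_j(x_j)\to-1\quad\text{whenever $\{x_j\}$ is precompact and $u_j(x_j)>-1$ for all $j$.}
\end{equation}

To prove this, we may pass to a subsequence with $x_j\to x$. Let $\phi_j$ support $u_j$ at $x_j$, and let $L_0,\dots,L_n$ be a frame of null vector fields near $x$. Fix $b>0$. By null completeness, the segments $\exp_{x_j}(sL_i)$, $|s|\le b$, lie in a fixed compact set, and hence in $D_j$, for large $j$. Apply Lemma \ref{hinge}(a) with $a=1$ and $X=\pm bL_i$, choosing the sign so that $d\phi_j(X)\ge0$. It gives
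\[
1\ge u_j(x_j)+b\,|d\phi_j(L_i)|.
\]
Since $b$ is arbitrary, $d\phi_j|_{x_j}\to0$. By \eqref{model}, $u_j(x_j)^2\to1$.

Now let $X$ be a unit timelike vector field near $x$, and let $a>0$ be small and fixed. If $u_j(x_j)>0$, Lemma \ref{hinge}(a), applied to whichever of $\pm X$ makes $d\phi_j$ nonnegative, gives $u_j(x_j)\cosh a\le1$ for large $j$. So no subsequence of $u_j(x_j)$ tends to $1$, and \eqref{claim} follows.

Fix $p\in M$. By Lemma \ref{hinge}(b), there are points $x_j\to p$ with $u_j(x_j)>-1$. Let $\phi_j$ support $u_j$ there. Since $n\ge2$, there are unit vectors $X_j\in T_{x_j}M$ with
\[
d\tau(X_j)=d\phi_j(X_j)=0.
\]
They are spacelike and form a precompact set. For a small fixed $a>0$, the points $z_j=\exp(aX_j)$ also form a precompact set, and Lemma \ref{hinge}(a) gives
\[
u_j(z_j)\ge u_j(x_j)\cos a\ge-\cos a>-1.
\]
This contradicts \eqref{claim} for the sequence $z_j$.
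\end{proof}

The two conclusions of Calabi and Markus, noncompactness and finiteness, turn out to be equivalent when only the universal cover is globally hyperbolic.

\begin{corollary}
Let $M$ be a connected, null complete Lorentzian manifold of dimension at least three, with $R\ge k>0$, whose universal cover is globally hyperbolic. Then either $M$ is noncompact and $\pi_1(M)$ is finite, or $M$ is compact and $\pi_1(M)$ has an infinite cyclic subgroup of finite index.
\end{corollary}

\begin{proof}
The cover is noncompact, so $M$ is noncompact if $\pi_1(M)$ is finite. Suppose that $\pi_1(M)$ is infinite. By Theorem \ref{main}, the cover has a compact Cauchy hypersurface $\Sigma$. The deck group acts properly, so some element $\gamma$ preserves the time orientation and moves $\Sigma$ off itself. Replacing $\gamma$ by its inverse if necessary, we have $\gamma\Sigma\subset I^+(\Sigma)$. The translates of the compact slab $J^+(\Sigma)\cap J^-(\gamma\Sigma)$ by powers of $\gamma$ form a locally finite family, whose union is open and closed. Hence $\langle\gamma\rangle$ acts cocompactly. It follows that $\langle\gamma\rangle$ has finite index and that $M$ is compact.
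\end{proof}

\begin{remark}
None of the hypotheses of Theorem \ref{main} can be omitted. The conclusion fails for two-dimensional de Sitter space. It fails for Minkowski space, where $k=0$. It fails for the null incomplete metric $-dt^2+e^{2t}g_{\mathrm{flat}}$ on $\mathbb R\times T^n$. Without global hyperbolicity, $S^1\times S^n$ has infinite fundamental group. Nor can $R\ge k$ be weakened to $\Ric\ge nk\,g$. The Nariai spacetime, the product of two-dimensional de Sitter space with $S^2$, is complete and globally hyperbolic, with $\Ric=g$ and fundamental group $\mathbb Z$.
\end{remark}

\section{Conclusions}

A positive lower curvature bound closes up space in every globally hyperbolic, null complete spacetime of dimension at least three. Theorem \ref{main} contains Mukuno's theorem, and by Example \ref{RW} it also contains the compactness and finiteness statements of Bonnet and Myers for sectional curvature. It may be read as a singularity theorem. If $R\ge k>0$, a universe that is spatially open, or has infinite fundamental group, contains an incomplete light ray. No trapped surface, expansion rate or symmetry is assumed.

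Theorem \ref{radius} needs no completeness. It shows that a compact spacelike region containing a point farther than $\pi/\sqrt k$ from its boundary cannot have a relatively compact Cauchy development.

Two extensions remain open. We do not know whether global hyperbolicity can be replaced by chronology when all geodesics are complete. We also do not know whether it is enough to bound the curvature of spacelike planes alone, since Lemmas \ref{compare} and \ref{noconj} use the bound on timelike planes as well.

\begin{thebibliography}{99}

\bibitem{CM} Calabi, E., Markus, L.: Relativistic space forms. \textit{Ann. of Math.} \textbf{75}, 63--76 (1962).

\bibitem{Kob1} Kobayashi, T.: Discontinuous groups for non-Riemannian homogeneous spaces. In: \textit{Mathematics Unlimited: 2001 and Beyond}, Springer, 723--747 (2001).

\bibitem{Kob2} Kobayashi, T.: On discontinuous group actions on non-Riemannian homogeneous spaces. (arXiv:math/0603319)

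\bibitem{Kul} Kulkarni, R. S.: The values of sectional curvature in indefinite metrics. \textit{Comment. Math. Helv.} \textbf{54}, 173--176 (1979).

\bibitem{Muk} Mukuno, J.: On the fundamental group of a complete globally hyperbolic Lorentzian manifold with a lower bound for the curvature tensor. (arXiv:1409.0957)

\bibitem{AH} Andersson, L., Howard, R.: Comparison and rigidity theorems in semi-Riemannian geometry. \textit{Comm. Anal. Geom.} \textbf{6}, 819--877 (1998).

\bibitem{BEE} Beem, J. K., Ehrlich, P. E., Easley, K. L.: \textit{Global Lorentzian Geometry}, 2nd ed., Marcel Dekker, New York (1996).

\bibitem{Les} Lesourd, M.: Cosmological singularities from high matter density without global topological assumptions. (arXiv:1809.02071)

\bibitem{AG} Andersson, L., Galloway, G. J.: dS/CFT and spacetime topology. \textit{Adv. Theor. Math. Phys.} \textbf{6}, 307--327 (2002).

\bibitem{GL} Galloway, G. J., Ling, E.: Topology and singularities in cosmological spacetimes obeying the null energy condition. \textit{Commun. Math. Phys.} \textbf{360}, 611--617 (2018).

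\bibitem{Klein} Klein, D.: Maximal Fermi charts and geometry of inflationary universes. (arXiv:1210.7651)

\bibitem{KR} Klein, D., Randles, E.: Fermi coordinates, simultaneity, and expanding space in Robertson-Walker cosmologies. \textit{Ann. Henri Poincar\'e} \textbf{12}, 303--328 (2011).

\bibitem{ON} O'Neill, B.: \textit{Semi-Riemannian Geometry}, Academic Press, New York (1983).

\bibitem{BS} Bernal, A. N., S\'anchez, M.: Further results on the smoothability of Cauchy hypersurfaces and Cauchy time functions. \textit{Lett. Math. Phys.} \textbf{77}, 183--197 (2006).

\bibitem{Gal} Galloway, G. J.: Maximum principles for null hypersurfaces and null splitting theorems. \textit{Ann. Henri Poincar\'e} \textbf{1}, 543--567 (2000).

\bibitem{EGP} Eichmair, M., Galloway, G. J., Pollack, D.: Topological censorship from the initial data point of view. \textit{J. Differential Geom.} \textbf{95}, 389--405 (2013).

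\bibitem{AMS} Andersson, L., Mars, M., Simon, W.: Stability of marginally outer trapped surfaces and existence of marginally outer trapped tubes. \textit{Adv. Theor. Math. Phys.} \textbf{12}, 853--888 (2008).

\bibitem{GS} Galloway, G. J., Schoen, R.: A generalization of Hawking's black hole topology theorem to higher dimensions. \textit{Commun. Math. Phys.} \textbf{266}, 571--576 (2006).

\bibitem{Pen} Penrose, R.: Gravitational collapse and space-time singularities. \textit{Phys. Rev. Lett.} \textbf{14}, 57--59 (1965).

\bibitem{AB} Alexander, S. B., Bishop, R. L.: Lorentz and semi-Riemannian spaces with Alexandrov curvature bounds. \textit{Comm. Anal. Geom.} \textbf{16}, 251--282 (2008).

\bibitem{Cal} Calabi, E.: An extension of E. Hopf's maximum principle with an application to Riemannian geometry. \textit{Duke Math. J.} \textbf{25}, 45--56 (1958).

\end{thebibliography}
\end{document}
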